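\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title{Heegaard Splittings of 3-Manifolds with Wild Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taylor proved that a 3-manifold obtained from a compact orientable one by deleting boundary components of positive genus has only one Heegaard splitting up to proper ambient isotopy. We extend this to a large class of manifolds which may have any number of ends and need not be tame. In this class an infinite genus splitting is determined by the set of ends at which its genus accumulates. Consequently uniqueness does not characterize tameness, even among contractible manifolds. We also prove that, when the fundamental group is finitely generated, every infinite genus splitting can be destabilized arbitrarily many times. This answers a question of Taylor. Finally, we determine which open Seifert fibered spaces over orientable surfaces have a unique splitting.
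\end{abstract}

\maketitle

\section{Introduction}

A compact 3-manifold has many Heegaard splittings, but deleting boundary makes their differences disappear. Taylor \cite[Theorem C]{Ta} proved that if $M$ is obtained from a compact orientable 3-manifold by removing boundary components of positive genus, then two splittings of $M$ with the same partition of $\partial M$ are properly ambient isotopic. He showed that this fails for the Whitehead manifold. He also asked whether a one-ended irreducible manifold with finitely generated fundamental group can have an infinite genus splitting which is not stabilized at all \cite[Section 2.4]{Ta}. This paper extends his theorem to many wild manifolds and answers his question in the negative.

Throughout, $M$ is a connected, orientable, non-compact 3-manifold with compact boundary. It may be reducible and its boundary may contain spheres. We say that $M$ has a \defn{unique splitting} if any two Heegaard splittings with the same partition of $\partial M$ are properly ambient isotopic. Our statements use the following notions; the standard ones are recalled in Section \ref{defs}.

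\begin{definition}
For a Heegaard surface $S$, let $Z(S)$ be the set of ends $e$ of $M$ such that $S$ has infinite genus in every neighborhood of $e$. An end is \defn{planar} if one of its neighborhoods has a genus zero Heegaard splitting.
\end{definition}

The set $Z(S)$ is closed and is invariant under proper ambient isotopy. It is empty exactly when $S$ has finite genus. The basic planar end is $S^2\times\R_+$.

\begin{definition}
A connected 3-manifold $Y$ is \defn{bare} if $\partial Y$ is incompressible, every closed surface in $Y$ separates, and every compact connected submanifold whose boundary is incompressible in $Y$ is a connected sum of 3-balls and products $\text{(closed surface)}\times I$. A \defn{hard core} of $M$ is a compact, possibly disconnected, submanifold $N\supset\partial M$ with incompressible frontier such that every component of $\cl(M-N)$ is bare.
\end{definition}

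A hard core exists whenever $\pi_1(M)$ is finitely generated. It also exists whenever $M$ is irreducible and has no infinite family of disjoint, pairwise non-parallel, closed incompressible surfaces of positive genus (Proposition \ref{cores}).

\begin{definition}
A manifold has \defn{positive genus at infinity} if some compact subset lies in no compact submanifold whose frontier consists of spheres. A \defn{block} in $M$ is a connected submanifold $O\subset \inte M$ of one of two kinds:
\begin{itemize}
\item $O\cong G\times\R_+$, where $G$ is a closed surface of positive genus;
\item $\fr O$ is a union of properly embedded planes, and $\inte O$ has a hard core and positive genus at infinity.
\end{itemize}
\end{definition}

For instance, an end summand which is irreducible, has finitely generated fundamental group and is not $\R^3$ gives a block of the second kind.

\subsection{Main Results}

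\begin{thmA}
Suppose that each end $e$ of $M$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] all sufficiently small neighborhoods of $e$ have hard cores;
\item[(b)] every neighborhood of $e$ contains a block.
\end{enumerate}
Fix a partition of $\partial M$. Then $S\mapsto Z(S)$ is a bijection from the proper ambient isotopy classes of infinite genus Heegaard splittings to the non-empty closed sets of ends which contain all the non-planar ends. Moreover, $M$ has a unique splitting if and only if no end is planar. An end satisfying \textup{(b)} is never planar.
\end{thmA}

A tame end satisfies (a), and also (b) if it has positive genus. So Theorem A contains Taylor's theorem, together with his classification of infinite genus splittings in the presence of spherical ends. Condition (b) places no restriction on the topology of $M$ outside the blocks.

The Whitehead manifold shows that finite generation of $\pi_1(M)$ does not imply uniqueness. The next theorem says that, under this hypothesis, the failure takes place entirely at infinity.

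\begin{thmB}
Suppose that $\pi_1(M)$ is finitely generated or, more generally, that $M$ has a hard core. Let $S$ be a Heegaard surface of infinite genus.
\begin{enumerate}
\item[(i)] For every $m$, the surface $S$ has $m$ disjoint reducing balls.
\item[(ii)] Let $T$ give a second splitting with the same partition of $\partial M$. Suppose that the two splittings coincide outside a compact submanifold $C$, transverse to both, and that $\chi(S\cap C)=\chi(T\cap C)$. Then they differ by a compactly supported isotopy.
\end{enumerate}
\end{thmB}

Part (i) answers Taylor's question. It also gives a non-compact form of the Casson--Gordon theorem: an irreducible manifold with an unstabilized splitting of infinite genus contains infinitely many disjoint, pairwise non-parallel, closed incompressible surfaces. The two examples in \cite[Section 2.4]{Ta} show that (i) fails for general $M$, and that one cannot ask for an infinite, locally finite family of reducing balls.

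One might expect uniqueness to force tameness, at least when the fundamental group is finitely generated. It does not.

\begin{corC}
\textup{(i)} Every $M$ is homotopy equivalent to a non-compact 3-manifold with a unique splitting. In particular, there is a contractible open 3-manifold which is not tame and has a unique splitting.

\textup{(ii)} If $\Sigma$ is a connected orientable surface without boundary, other than $S^2$ and $\R^2$, then $\Sigma\times\R$ has a unique splitting.
\end{corC}

For Seifert fibered spaces we obtain an exact criterion.

\begin{thmD}
Let $M$ be Seifert fibered over an open orientable surface. Then $M$ has a unique splitting if and only if the ends having a neighborhood free of exceptional fibers are dense in the space of ends. In particular, $\Sigma\times S^1$ has a unique splitting for every connected open orientable surface $\Sigma$.
\end{thmD}

We do not obtain a necessary and sufficient condition for uniqueness valid for all $M$. In particular, we do not know whether uniqueness forces tameness when $M$ is irreducible and eventually end-irreducible and $\pi_1(M)$ is finitely generated.

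\subsection{Outline}
Section \ref{examples} constructs hard cores and deduces Corollary C from Theorem A. Section \ref{balanced} shows that a compact submanifold which inherits a splitting still does so after any disc surgery. Section \ref{stab} follows a genus count through such surgeries, proving Theorem B and showing that blocks force stabilizations. Theorems A and D are proved in Sections \ref{class} and \ref{seifert}. The Appendix turns stabilizations into proper isotopies.

\subsection{History}
Frohman and Meeks \cite{FM} proved that $\R^3$ has only one splitting of infinite genus. Balanced submanifolds, and the idea of drawing handles in from infinity, are theirs. Taylor \cite{Ta} extended their isotopy theorem to arbitrary end-stabilized splittings. For eventually end-irreducible manifolds he also adapted the argument of Casson and Gordon \cite{CG} to produce exhaustions which have incompressible frontiers and inherit splittings. Our Appendix extends the first of these results. In place of the second we use Scharlemann's strong Haken theorem \cite{Sc}, which allows the compressing discs to be prescribed and so removes the need for end-irreducibility.

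Compressing large compact submanifolds in the complement of a fixed set is the method behind the end reductions of Brin and Thickstun \cite{BT}. Infinite end sums are studied by Myers \cite{My}. As in \cite{Ta}, the stabilizations ultimately come from compact classification theorems: those of Waldhausen \cite{Wa}, Scharlemann and Thompson \cite{ST}, and, for Theorem D, Schultens \cite{S93}.

\subsection{Definitions}\label{defs}

\subsubsection*{3-Manifold Topology}
Everything is PL and all surfaces are orientable. Submanifolds have codimension zero and are closed subsets. One said to contain $\partial M$ contains a collar of $\partial M$. We write $\eta$ for a thin regular neighborhood, $\fr$ for frontier, and $g(F)$ for the sum of the genera of the components of $F$. A closed surface is \defn{incompressible} if each component is $\pi_1$-injective; thus spheres are incompressible. A \defn{holed sphere} is $S^3$ with finitely many open balls removed. A \defn{neighborhood} of an end is the component of $\cl(M-C)$ containing that end, for some compact submanifold $C\supset\partial M$. A \defn{plane system} is a locally finite, possibly empty, union of disjoint properly embedded planes in $\inte M$.

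Let $K\supset\partial M$ be a compact submanifold and let $D\subset\inte M$ be a disc with $D\cap\fr K=\partial D$. \defn{Surgery} along $D$ removes $\eta(D)$ from $K$ if $D\subset K$, and adds it otherwise. The surgery is a \defn{compression} if $\partial D$ is essential in $\fr K$. Any sequence of compressions is finite. So if $N\subset\inte K$ is a compact submanifold, compressions along discs missing $N$ make the frontier incompressible in $M-N$. If $\fr N$ is incompressible in $M$, the new frontier is then incompressible in $M$.

\subsubsection*{Heegaard Splittings}
A \defn{compressionbody} $U$ is a connected manifold obtained from $\partial_-U\times I$ and 3-balls by attaching 1-handles, in a locally finite way, to $\partial_-U\times\{1\}$ and the balls. Here $\partial_-U$ is a closed surface, possibly containing spheres, and the rest of the boundary is $\partial_+U$. It is a handlebody if $\partial_-U$ is empty. A \defn{Heegaard splitting} $U\cup_SV$ divides a manifold into two compressionbodies meeting in $S=\partial_+U=\partial_+V$. The two sides are ordered, and the \defn{partition} of the boundary is $(\partial_-U,\partial_-V)$. A splitting of a disconnected manifold means a splitting of each component.

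A \defn{piece} of $U$ is a compact submanifold whose frontier consists of discs with boundary on $\partial_+U$. Cutting along finitely many such discs yields compressionbodies, and $U$ is exhausted by connected pieces. If $F$ is a union of components of $\partial_-U$, a \defn{collar region} for $F$ is a piece of the form $F\times I$ with $F=F\times\{0\}$. It can be chosen to miss any given disc with boundary on $\partial_+U$. Take the closure of its complement in $U$ and extend the frontier discs vertically to $F$. We call the result the \defn{handles} of $U$ over $F$; they meet $F$ in discs, their \defn{feet}.

We write $S\sim T$ if two splittings differ by a compactly supported isotopy fixed on the boundary. A \defn{reducing ball} meets $S$ in an unknotted once-punctured torus. The $m$-fold stabilization $S\#m$ of a connected splitting is well defined up to $\sim$, and $S$ has this form exactly when it has $m$ disjoint reducing balls. The surface $S$ is \defn{$e$-stabilized} if every neighborhood of the end $e$ contains a reducing ball. The set of such ends is closed. By the Reidemeister--Singer theorem, two splittings $S,T$ of a compact connected manifold with the same partition satisfy $S\#a\sim T\#b$ for some $a,b$.

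\section{Examples}\label{examples}

\subsection{Manifolds with Hard Cores}
A compact submanifold which has incompressible frontier and contains a hard core is again a hard core. This follows at once from the definition.

\begin{proposition}\label{cores}
$M$ has a hard core in each of the following cases:
\begin{enumerate}
\item $\pi_1(M)$ is finitely generated;
\item $M$ is irreducible and has no infinite family of disjoint, pairwise non-parallel, closed incompressible surfaces of positive genus.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $\pi_1(M)$ as the free product of a free group and freely indecomposable groups $G_1,\dots,G_r$, none infinite cyclic. By Scott's theorem \cite{Sco}, some compact connected submanifold includes into $M$ by a $\pi_1$-isomorphism. Let $K\supset\partial M$ be a compact submanifold containing it. A closed surface defines a class in the finite-dimensional space $H^1(M;\mathbb Q)$ by intersection with loops. Enlarge $K$ so that the classes coming from $H_2(K)$ span all such classes. Compress $K$ to a submanifold $N$ with incompressible frontier.

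Two properties survive each compression. First, the image of $H_2$ does not shrink. Second, up to conjugacy, each inclusion $G_i\to\pi_1(M)$ factors through the fundamental group of a component. This is clear when a 2-handle is added, and follows from the Kurosh theorem when a 1-handle is removed.

Let $Y$ be a component of $\cl(M-N)$. By the first property, every closed surface in $Y$ has intersection number zero with every loop in $Y$, so it separates $Y$. Let $Q\subset\inte Y$ be compact and connected with incompressible boundary, and let $Q_0$ be a prime summand of $Q$ other than a ball. It is not $S^2\times S^1$, so it is irreducible, and its boundary is incompressible. Therefore $\pi_1(Q_0)$ is non-trivial by the Poincar\'e conjecture \cite{MT}, and is freely indecomposable and not $\Z$ by \cite[Theorems 7.1 and 5.2]{He}. It injects into $\pi_1(M)$, so it is conjugate into some $G_i$, and hence into the group of a component of $N$.

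Thus $\pi_1(Q_0)$ fixes two vertices of the Bass--Serre tree dual to $\partial Q\cup\fr N$, one of which corresponds to $Q$. It fixes an edge at that vertex, so it is conjugate in $\pi_1(Q)$ into $\pi_1(G)$ for a component $G$ of $\partial Q$. Conjugates of distinct factors of a free product meet trivially, and each factor is malnormal. Hence $G\subset\partial Q_0$ and $\pi_1(G)\to\pi_1(Q_0)$ is an isomorphism. By \cite[Theorem 10.2]{He}, $Q_0\cong G\times I$. So $Y$ is bare.

(2) Let $\mc F$ be a maximal family of the kind described; it is finite. Let $N_0$ be the union of $\eta(\mc F)$ and the relatively compact components of $M-\mc F$. Compress a compact neighborhood of $N_0\cup\partial M$, using discs that miss $N_0$, to a submanifold $N$ with incompressible frontier. Let $Y$ be a component of $\cl(M-N)$.

Suppose a closed surface in $Y$ meets a loop in $Y$ an odd number of times. After compressing in $Y$, so does a connected incompressible surface. This surface is not a sphere, so it is parallel to a member of $\mc F$. That member misses the loop, a contradiction.

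Now let $Q\subset Y$ be compact and connected with incompressible boundary. If $Q$ lies in a ball, it is a holed sphere. Otherwise, fill in the balls bounded by its boundary spheres to obtain $\hat Q$, which misses $\mc F$. Each component of $\partial\hat Q$ cobounds a product with a member of $\mc F$. If all these products lay outside $\hat Q$, the component of $M-\mc F$ containing $Q$ would be relatively compact, and so would lie in $N_0$. Hence one of them contains $\hat Q$. Closed incompressible surfaces of positive genus in a product are horizontal, so $\hat Q$ is a product.
\end{proof}

\subsection{Complements of Cantor Sets}
Remove from a compact 3-manifold a Cantor set $X$ lying on a PL arc in its interior. Every end is planar, and all neighborhoods of ends have finitely generated fundamental group. By Theorem A, the infinite genus splittings with a given partition correspond bijectively to the non-empty closed subsets of $X$.

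\subsection{End Sums and Products}
An irreducible open 3-manifold other than $\R^3$ has positive genus at infinity, since otherwise it is an increasing union of balls \cite{Br}. If its fundamental group is finitely generated, it can therefore serve as the interior of a block.

\begin{proof}[Proof of Corollary C]
(i) Choose a locally finite family of disjoint proper rays in $\inte M$ such that every neighborhood of every end contains one of them. Remove an open regular neighborhood of each ray. To each new boundary plane glue a copy $O_i$ of the Whitehead manifold from which an open regular neighborhood of a ray has been removed. Call the result $M'$.

Each $O_i$ is contractible and one-ended, with boundary a plane. So $M'$ has the homotopy type and the ends of $M$. Each $O_i$ is a block, since its interior is the Whitehead manifold, and every neighborhood of an end of $M'$ contains some $O_i$. By Theorem A, $M'$ has a unique splitting. If $M=\R^3$, then $M'$ is contractible. It is not $\R^3$, which has splittings of every genus, so by the Poincar\'e conjecture it is not tame.

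(ii) If $\Sigma$ has finite type, the ends of $\Sigma\times\R$ are tame of positive genus. Otherwise $\Sigma\times\R$ has one end. The complement of any compact subsurface of $\Sigma$ then has a non-compact component with positive genus or with at least two ends. This component contains a simple closed curve and two disjoint proper rays leaving it on opposite sides. Let $R$ be a regular neighborhood of their union. Then $R\times\R$ is bounded by two planes and has interior $S^1\times\R^2$, so it is a block. Thus (b) holds.
\end{proof}

\section{Balanced Submanifolds}\label{balanced}

\subsection{Amalgamation}
Let a closed surface $F$ divide a connected manifold into a compact submanifold $K$ and a submanifold $Y$, either of which may be disconnected. Suppose given splittings $K=U_K\cup_{S_K}V_K$ and $Y=U_Y\cup_{S_Y}V_Y$ with $F\subset\partial_-V_K$ and $F\subset\partial_-U_Y$. We call them the \defn{inner} and \defn{outer} splittings. Choose handles $B$ of $V_K$ and handles $A'$ of $U_Y$ over $F$, with disjoint feet. The \defn{amalgam} $S_K*S_Y$ \cite{S93} is the splitting with sides
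\[
U=\cl(K-B)\cup A',\qquad V=B\cup\cl(Y-A').
\]
Outside $K$ and the collar region in $U_Y$, it coincides with $S_Y$. Up to isotopy, $U$ is also the union of $U_K$, $A'$, and vertical tubes through the collar region of $V_K$ which join the feet of $A'$ to $U_K$.

\begin{lemma}\label{amalg}
\begin{enumerate}
\item Up to $\sim$, the amalgam depends only on the classes of $S_K$ and $S_Y$. If $B$ is kept and the outer data change only in a component $Y_0$ of $Y$, the isotopy can be supported in $Y_0\cup\eta(F\cap Y_0)$.
\item Amalgamation is associative up to $\sim$.
\item Stabilizing a component of $S_K$ or $S_Y$ stabilizes the amalgam.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are \cite[Proposition 3.1]{La}, whose proof applies here and gives the statement about supports. Indeed, two choices of $A'$ agree outside a piece of $U_Y$. Inside that piece they are neighborhoods of the graphs of two spines. These differ by isotopy and edge slides, even when $\partial_-$ contains spheres \cite[Section 2]{FS}. We may assume that the moving feet avoid the feet of $B$. Each slide is then an isotopy of the amalgam with the stated support. The same argument applies to $B$, and an isotopy of $S_K$ or $S_Y$ simply carries the handles along. For (3), add a small trivial handle to $B$ or $A'$.
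\end{proof}

By (3), stabilizations may be transferred between any components of the inner and outer splittings.

\subsection{Balanced and Thin Submanifolds}
Let $M=U\cup_SV$.

\begin{definition}
A submanifold $K=A\cup B$ is \defn{balanced} if $A\supset\partial_-U$ and $B\supset\partial_-V$ are pieces of $U$ and $V$, and $B\cap S$ lies in the interior of $A\cap S$.
\end{definition}

Put $F=\fr K$ and $Y=\cl(M-K)$, and let $A'=\cl(U-A)$ and $B'=\cl(V-B)$. Pushing $\partial_+A$ off $F$ into $A$ gives an inner splitting surface $S_K$. Pushing $\partial B'$ off $F$ into $B'$ gives an outer one $S_Y$. Their amalgam, formed with the handles $B$ and $A'$, is $S$. Conversely, a submanifold $K\supset\partial M$ is balanced for any amalgam along its frontier.

The components of $K$ correspond to those of $A$. The components of $Y$, called the \defn{outer components}, correspond to those of $B'$, and $V_Y$ is a union of handlebodies. Every compact set lies in the interior of a connected balanced submanifold. Balance is preserved by deleting a component of $K$ that misses $\partial M$, and by adding a compact outer component.

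Lemma \ref{amalg}(1) and (3) have the following consequence.

\begin{lemma}\label{local}
If $W$ is an outer component of a balanced submanifold and $S_W$ is stabilized, then $S$ has a reducing ball in $W\cup\eta(\partial W)$. \qed
\end{lemma}

\begin{definition}
A submanifold is \defn{thin} for $S$ if it is balanced for some $S'\sim S$. It comes equipped with the inner and outer splittings determined by $S'$.
\end{definition}

Let $H$ be a connected piece of $V$ missing $\partial_-V$, and let $H^-$ be $H$ with an open collar of its boundary removed. Then $S$ is also a Heegaard surface for $M-\inte H^-$, with $\partial H^-$ on the $V$ side. If $K^\circ$ is thin in this manifold, then $K^\circ\cup H^-$ is thin in $M$, with the same inner surface. We refer to this as \defn{drilling out} $H$.

\subsection{Surgery}
Scharlemann's theorem \cite[Theorem 1.3]{Sc} concerns a union of disjoint discs and spheres properly embedded in a compact orientable 3-manifold, whose boundary may contain spheres. It says that any Heegaard surface can be isotoped to meet each component in at most one circle, in such a way that the annuli cut off from the discs are vertical in the compressionbodies. We use it in the following form.

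\begin{lemma}\label{haken}
Let $X=U\cup_SV$ be compact or non-compact, and let $F$ be a union of components of $\partial_-U$. Let $D$ be a properly embedded disc with $\partial D\subset F$. After a compactly supported isotopy of the splitting, the handles of $U$ over $F$ can be chosen to miss $D$.
\end{lemma}

\begin{proof}
We need a spine of $U$ which meets $D$ only in $\partial D$. This is clear if $D$ is boundary parallel. If $X$ is compact, Scharlemann's theorem makes $D\cap U$ a vertical annulus or all of $D$. In both cases such a spine exists \cite[Section 2]{FS}.

If $X$ is non-compact, choose a connected balanced $L$ containing $D$, with $D\cap\fr L=\varnothing$. Apply the compact case to $S_L$, and take $U_L$ to be a thin neighborhood of the resulting spine. Then $D\cap V_L$ is a disc. Amalgamate again, using a collar region for $\fr L$ in $V_L$ which misses this disc. Now $U$ is obtained from $U_L$ by adding tubes in that collar region and handles outside $L$, all of which miss $D$.
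\end{proof}

\begin{lemma}\label{surgery}
If $K$ is thin, so is the result of surgery on $K$ along any disc $D$. Moreover:
\begin{enumerate}
\item if $D\subset K$, the outer surface is unchanged, and the inner surface is surgered along a curve which separates it exactly when $D$ separates its component of $K$;
\item otherwise the inner surface is unchanged, and the new outer splitting is constructed from the old one and $D$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $D\subset K$. Apply Lemma \ref{haken} to the inner splitting, with the roles of the two sides exchanged, and choose handles $B$ missing $D$. Choose the feet of $A'$ to miss $\partial D$. By Lemma \ref{amalg}, the new amalgam is still isotopic to $S$. Now $D$ is a disc in $A=\cl(K-B)$ with boundary on $S-B$. Hence $\cl(A-\eta(D))\cup B$ is balanced, and (1) follows.

If $D\subset Y$, choose instead handles $A'$ missing $D$, and feet of $B$ missing $\partial D$. Then $D$ is a disc in $V$ with boundary on $(A\cap S)-B$. So $A\cup(B\cup\eta(D))$ is balanced, and (2) follows.
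\end{proof}

\begin{lemma}\label{planes}
Let $\mc P$ be a plane system and $J$ a compact set missing $\mc P$. Then there is a thin $K\supset J$ missing $\mc P$. If a component $O$ of $M-\mc P$ has a hard core, we may also arrange that $K\cap O$ is a hard core of $O$.
\end{lemma}

\begin{proof}
For the first statement, take a balanced submanifold containing $J$ in its interior, with frontier transverse to $\mc P$. Surger it along innermost discs of $\mc P$ until its frontier misses $\mc P$. Since planes are connected and non-compact, the result misses $\mc P$.

For the second, let $N$ be a hard core of $O$. Enlarge it if necessary so that it contains $J\cap O$ or, when $J\cap O$ is empty, leave it as it is; we shall only use this statement with $J$ empty, and we assume so. Apply the first statement to a neighborhood of $N$. Then compress in $O-N$ until the frontier of $K\cap O$ is incompressible in $O$. By Lemma \ref{surgery}, $K$ remains thin.
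\end{proof}

In what follows, the second statement of Lemma \ref{planes} is always understood with $J=\varnothing$.

\section{Heegaard Splittings of Manifolds with Hard Cores}\label{stab}

\subsection{Counting Stabilizations}

\begin{lemma}\label{count}
Let $Q$ be a connected sum of balls and products $\text{(closed surface)}\times I$. A Heegaard splitting of $Q$ of genus $k$ has at least $k-g(\partial Q)$ disjoint reducing balls.
\end{lemma}

\begin{proof}
Cap off the boundary spheres. By Haken's lemma, the splitting is a splitting of $S^3$ or a connected sum of splittings of products $G\times I$. Every splitting of $S^3$ is a stabilization of the genus zero splitting \cite{Wa}. Every splitting of $G\times I$ is a stabilization of one of genus $g(G)$ or $2g(G)$ \cite{ST}. This gives the required number of reducing balls. Each is a neighborhood of a pair of discs, so they can be made to miss the caps.
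\end{proof}

\begin{proposition}\label{key}
Let $Y=U\cup_SV$ be non-compact, with $V$ a handlebody. Let $\mc P$ be a plane system and $O$ a bare component of $Y-\mc P$. If $V$ has a connected piece $H\subset O$ of genus $k$, then $S$ has at least $k-g(\partial O)$ disjoint reducing balls.
\end{proposition}

\begin{proof}
For a thin $K$ missing $\mc P$, the set $K_O=K\cap O$ is a union of components of $K$. Define its \defn{excess} to be
\[
\epsilon(K)=g(S_{K_O})-g(\partial K_O).
\]

Drill out $H$, apply Lemma \ref{planes}, and put $H^-$ back. This gives a thin $K$ missing $\mc P$. Its inner surface $S_{K_O}$ splits $K_O-\inte H^-$, with $\partial H^-$ and $\fr K_O$ both on the $V$ side. Thus $g(S_{K_O})\geq k+g(\fr K_O)$. Since $\partial K_O=\partial O\cup\fr K_O$, we get $\epsilon(K)\geq k-g(\partial O)$.

We claim that compressing along a disc $D\subset O$ does not lower the excess. A compression never raises $g(\partial K_O)$. By Lemma \ref{surgery}, it lowers $g(S_{K_O})$ only when $D\subset K$ and $D$ does not separate its component of $K$, and then by exactly one. In that case some loop in $\inte K_O$ meets $D$ once. If $\partial D$ separated its component of $\fr K$, the union of $D$ with one side would be a closed surface in $O$ meeting this loop once. This is impossible because $O$ is bare. So $g(\partial K_O)$ also drops by one, proving the claim.

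Compress until $\fr K_O$ is incompressible in $O$. Since $O$ is bare, each component of $K_O$ is now a connected sum of balls and products. By Lemma \ref{count}, the inner splitting has at least $\epsilon(K)$ disjoint reducing balls. By Lemma \ref{amalg}(3), so does $S$.
\end{proof}

\subsection{The Proof of Theorem B}

\begin{proof}
(i) By Lemma \ref{planes}, with no planes, $M$ has a thin hard core. There are finitely many outer components, and the outer splitting of one of them, $Y$, has infinite genus. The manifold $Y$ is bare, and the handlebody $V_Y$ has connected pieces of arbitrarily large genus. By Proposition \ref{key}, $S_Y$ has arbitrarily many disjoint reducing balls. By Lemma \ref{amalg}(3), so does $S$.

(ii) Choose $K$ balanced for $S$, containing $C$ and a hard core $N$ in its interior. The submanifolds $A'$ and $B'$ miss $C$. Hence $K$ is also balanced for $T$, with the same outer splitting, and $\chi(S_K)=\chi(T_K)$.

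Compress $K$ in the complement of $N$ until it is a hard core, using the same discs for both splittings. By Lemma \ref{surgery} we still have
\[
S\sim S_K*R,\qquad T\sim T_K*R,\qquad \chi(S_K)=\chi(T_K),
\]
for a common outer splitting $R$. Apply the Reidemeister--Singer theorem to each component of $K$. Since the Euler characteristics agree, $S_K$ and $T_K$ become isotopic after the same total number $a$ of stabilizations. As in (i), some component of $R$ has $a$ disjoint reducing balls. Transferring these to the appropriate components of $K$ gives $S\sim T$.
\end{proof}

\subsection{Blocks}
A splitting of infinite genus might carry none of its genus in a given block. To find genus there, we use thin submanifolds with the roles of $U$ and $V$ exchanged.

\begin{proposition}\label{block}
Let $\mc P$ be a plane system in $M$. If a component $O$ of $M-\mc P$ has a hard core and positive genus at infinity, then every Heegaard splitting of $M$ is stabilized.
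\end{proposition}

\begin{proof}
By Lemma \ref{planes}, there is a thin $K$ missing $\mc P$ such that $K\cap O$ is a hard core of $O$. Some component $O'$ of $O-\inte K$ has positive genus at infinity, since otherwise $O$ would not. Let $Y$ be the outer component containing $O'$. Then $O'$ is a bare component of $Y-\mc P$, and it suffices to show that $S_Y$ is stabilized.

Choose a compact connected $J\subset O'$ which contains $\partial O'$ and lies in no compact submanifold of $O'$ with spherical frontier. Apply Lemma \ref{planes} to $S_Y$ with the two sides exchanged. After an isotopy of $S_Y$, we obtain a submanifold which is balanced in the exchanged sense, contains $J$, and misses $\mc P$. Its component $L$ containing $J$ lies in $O'$, and $g(\fr L)\geq1$.

The inner splitting of $L$ has all of $\partial L$ on the $U$ side. Its $V$ side is a slightly shrunken connected piece $H\subset L$ of $V_Y$. Thus
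\[
g(\partial H)\geq g(\partial L)=g(\partial O')+g(\fr L)>g(\partial O').
\]
By Proposition \ref{key}, $S_Y$ is stabilized.
\end{proof}

\section{The Classification}\label{class}

\begin{proof}[Proof of Theorem A]
\emph{Step 1: $S$ is $e$-stabilized if $e$ satisfies \textup{(b)}, or if $e$ satisfies \textup{(a)} and lies in $Z(S)$.}

Let $W_0$ be a small neighborhood of $e$. Choose a balanced submanifold so large that its outer component $W$ containing $e$ satisfies $W\cup\eta(\partial W)\subset W_0$. By Lemma \ref{local}, $W_0$ contains a reducing ball if $S_W$ is stabilized.

In case (a), $W$ has a hard core and $S_W$ has infinite genus, so Theorem B applies. In case (b), $\inte W$ contains a block $O$. If $\fr O$ consists of planes, apply Proposition \ref{block} to $W$ with $\mc P=\fr O$. If $O$ is a product, replace $e$ by the end of $O$ and $W_0$ by $O$, and choose $W$ again. Now $W$ is the union of a compact manifold and a product. It has finitely generated fundamental group and positive genus at infinity, so Propositions \ref{cores} and \ref{block} apply with no planes.

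Step 1 and Theorem \ref{FMthm} show that $S\mapsto Z(S)$ is injective on classes of infinite genus splittings.

\emph{Step 2: $Z(S)$ contains every non-planar end.}

If $e\notin Z(S)$, then $S$ has genus zero in some neighborhood of $e$. For a large balanced submanifold, the outer splitting of the component containing $e$ therefore has genus zero. So $e$ is planar.

\emph{Step 3: every closed set $Z$ containing the non-planar ends equals $Z(S)$ for some $S$.}

Fix an exhaustion $\{C_n\}$ of $M$ by compact submanifolds. Consider those non-compact components of the sets $\cl(M-C_n)$ which lie in a neighborhood having a genus zero splitting. The maximal ones are disjoint, form a locally finite family, and contain exactly the planar ends. Replace each by the non-compact outer components inside it of a large connected balanced submanifold for the genus zero splitting. We obtain a locally finite family of disjoint neighborhoods $W_i$, containing all the planar ends. Each is bounded by a single sphere and has a genus zero splitting.

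Replace each $W_i$ by a ball. Choose a splitting of the resulting manifold which has the given partition and meets each of these balls in a disc. Take its connected sum, at these balls, with the genus zero splittings of the $W_i$. This gives a splitting $S_0$ of $M$ such that $Z(S_0)$ contains no planar end. Now stabilize $S_0$ at the points of a closed discrete subset which accumulates exactly at $Z$.

This establishes the bijection. If no end is planar, Step 2 shows that $Z(S)$ is always the whole space of ends, so the splitting is unique. If some end is planar, Step 3 realizes two different sets $Z$. Finally, an end satisfying (b) lies in every $Z(S)$ by Step 1, so by Step 3 it is not planar.
\end{proof}

\section{Heegaard Splittings of Seifert Fibered Spaces}\label{seifert}

Let $R$ be a compact connected orientable surface of genus $\gamma$. Consider splittings of $R\times S^1$ with $p\geq1$ boundary tori on one side and $q\geq1$ on the other. Schultens \cite{S93} proved that each is a stabilization of the standard one, which has genus $2\gamma+p+q-1$.

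\begin{lemma}\label{vertical}
Let $X$ have a Heegaard splitting. Let $N\supset\partial X$ be a compact submanifold with $\cl(X-N)=\Sigma_1\times S^1$, where no component of $\Sigma_1$ is compact. Then there is a thin $K\supset N$ such that $\cl(K-N)$ is a union of fibers.
\end{lemma}

\begin{proof}
Compress a large balanced submanifold in the complement of $N$ until its frontier is incompressible in $X-N$. Each frontier sphere bounds a ball in $X-N$. Clear each maximal such ball of the frontier, either by adding the outer components inside it or by deleting the components of $K$ inside it. The remaining frontier is isotopic in $X-N$ to a union of vertical tori \cite[Theorem VI.34]{Ja}. Thinness is preserved by this isotopy.
\end{proof}

\begin{proof}[Proof of Theorem D]
Call an end \emph{regular} if it has a neighborhood with no exceptional fibers.

\emph{Sufficiency.} We show that every splitting is $e$-stabilized at every regular end $e$. If these ends are dense, every splitting is then stabilized at all ends, and Theorem \ref{FMthm} gives uniqueness.

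Let $W$ be the outer component containing $e$ of a large balanced submanifold. By Lemma \ref{local}, it suffices to show that $S_W$ is stabilized. Outside a compact set $W$ is a trivial circle bundle. So Lemma \ref{vertical} gives a thin submanifold of $W$ with a non-compact outer component $Y=\Sigma'\times S^1$, where $\partial\Sigma'\neq\varnothing$. It suffices to show that $S_Y$ is stabilized.

Since $\pi_1(V_Y)\to\pi_1(Y)$ is onto, some connected piece $H$ of $V_Y$ contains a loop homotopic to a fiber. Choose a compact connected $R_0\subset\Sigma'$, containing $\partial\Sigma'$ and with no compact complementary components, such that $R_0\times S^1$ contains $H$ and the homotopy. Drill out $H$, apply Lemma \ref{vertical}, and put $H^-$ back. We obtain a thin submanifold of $Y$ with a component $Q=R\times S^1\supset R_0\times S^1$. Let $R$ have genus $\gamma$, with $p\geq1$ boundary circles in $\partial\Sigma'$ and $q\geq1$ others.

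The side $V_Q$ consists of a copy of $H$ and collars of $q$ tori, joined by $q+n$ one-handles for some $n\geq0$. Thus $g(S_Q)=g(\partial H)+q+n$. The map $H_1(V_Q)\to H_1(Q)$ is onto. The fiber class comes from $H$, so each torus contributes only one further generator. Hence
\[
g(S_Q)\geq\operatorname{rank}H_1(Q)=2\gamma+p+q.
\]
By Schultens' theorem $S_Q$ is stabilized, and therefore so is $S_Y$.

\emph{Necessity.} If the regular ends are not dense, there is a fibered neighborhood $W$ with no regular end. Cap off each boundary circle of its base with a disc. Mark the centers of these discs and the images of the exceptional fibers. The marked points form a closed discrete set accumulating at every end of the capped surface. The same is true of the vertices and face centers of any triangulation. By the classification of non-compact surfaces \cite{Ri}, applied to their complements, two such sets differ by a homeomorphism. We may therefore triangulate so that the marked points are exactly the vertices and face centers, and the centers of the caps are vertices.

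Form the associated vertical splitting $S_W$, as in \cite{S95}. Its side $U$ consists of the fibered solid tori or boundary collars over the vertices, with one 1-handle along a lift of each edge. The other side consists of the solid tori over the faces, with one 1-handle for each edge.

Take a large finite connected subcomplex with $E$ edges. Let $R$ be its regular neighborhood with the caps removed, having genus $\gamma$, with $b$ boundary circles and $k$ cone points. The submanifold $K$ over $R$ is balanced. Counting Euler characteristics, its inner splitting has genus
\[
E+1=2\gamma+b+k-1.
\]
By Grushko's theorem, this number is the rank of $\pi_1(K)/\langle\text{fiber}\rangle$. That rank is a lower bound for the genus of any splitting of $K$, since each side surjects on $\pi_1(K)$ and each boundary torus has cyclic image in the quotient. So $S_K$ is not stabilized. A reducing ball for $S_W$ would be one for some such $S_K$. Hence $S_W$ is not stabilized.

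Amalgamate $S_W$ with splittings of the rest of $M$. The result is not $e$-stabilized at any end $e$ of $W$. It is therefore not properly ambient isotopic to a splitting which has been stabilized at every end.
\end{proof}

\appendix
\section{Splittings Stabilized at a Closed Set of Ends}

When $Z(S)$ is the whole space of ends, the following is the theorem of Frohman and Meeks \cite{FM}, as extended by Taylor \cite[Theorem A]{Ta}. We use their idea of drawing handles in from infinity.

\begin{definition}
Two splittings $S,T$ of $M$ are \defn{matched} if they have the same partition of $\partial M$, if $Z(S)=Z(T)$, if both are $e$-stabilized for every $e$ in this set, and if both have genus zero when this set is empty.
\end{definition}

\begin{theorem}\label{FMthm}
Matched splittings are properly ambient isotopic.
\end{theorem}

\begin{lemma}\label{step}
Let $S,T$ be matched and let $C$ be compact. There are compactly supported isotopies of $S$ and $T$, that of $S$ fixed on $C$, and a submanifold $K$ with $C\subset\inte K$, such that afterwards:
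\begin{enumerate}
\item $K$ is balanced for both splittings, and they coincide on $\inte K$;
\item every outer component is non-compact, and its two outer splittings are matched.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z=Z(S)$. Choose a piece $B$ of $V_S$ containing $\partial_-V_S$ and a neighborhood of $C\cap V_S$. Enlarge it inside the finite genus components of $\cl(V_S-B)$, until every component is non-compact and has genus zero or infinity. Choose a large connected piece $A$ of $U_S$, so that $K=A\cup B$ is balanced and contains $C$ in its interior. Let $L$ be connected and balanced for $T$, with $K\subset\inte L$. Choose a splitting $R$ of $\cl(L-K)$ with $\fr K$ on the $U$ side and $\fr L$ on the $V$ side.

If $Z$ is empty, then $K$ and $L$ are holed spheres, and we may take $R$ of genus zero. Genus zero splittings of a holed sphere with the same partition are isotopic, so $T_L\sim S_K*R$. By associativity, $K$ is thin for $T$ with inner splitting $S_K$. Its outer splittings have genus zero, because $T$ does.

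If $Z$ is not empty, the Reidemeister--Singer theorem gives $T_L\#a\sim(S_K\#b)*R$. Transfer $a$ stabilizations into $L$ from an outer component containing an end in $Z$. By associativity, $K$ is thin for $T$ with inner splitting $S_K\#b$.

Let $Y$ be an outer component of $K$ with no end in $Z$. Since $S_Y$ has genus zero, $Y$ is exhausted by holed spheres. So it is bare and $g(\partial Y)=0$. The genus $k$ of $T_Y$ is finite, and Proposition \ref{key} gives $k$ disjoint reducing balls for $T_Y$. Transfer them into $K$. After doing this for each such $Y$, the inner splitting of $T$ is $S_K\#b'$ for some $b'$. Now transfer $b'$ stabilizations of $S$ from an outer component containing an end in $Z$ to just inside $\fr K$. By Lemma \ref{amalg}(1), this isotopy can be fixed on $C$.

In both cases, finish by isotoping $T$ so that its inner handles are those of $S$. The outer splittings agree with the original surfaces outside a compact set, and have genus zero on components with no end in $Z$. So they are matched.
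\end{proof}

\begin{proof}[Proof of Theorem \ref{FMthm}]
Let $\{E_n\}$ exhaust $M$. At stage $1$, apply Lemma \ref{step} with $C=E_1$ to obtain $K$. At later stages the two surfaces take turns as \emph{leader}. We describe stage $n=2$, with $S$ as leader.

For each outer component $Y$, let $\mc C$ be the collar region for $\partial Y$ from which the outer handles of $S$ are formed. Choose a compact $C_Y\subset Y$ containing a neighborhood of $\mc C$. Require it also to contain the parts in $Y$ of $E_n$ and of the image of $E_n$ under the isotopies applied so far to the leader. Apply Lemma \ref{step} to $S_Y$, $T_Y$ and $C_Y$, obtaining $K_Y$.

The isotopy of $S_Y$ is fixed near $\mc C$, so it is also an isotopy of $S$, fixed on $K\cup C_Y$. The set $\mc C$ is now a collar region for $T_Y$ as well, and we use it to form the amalgam. By Lemma \ref{amalg}(1), this changes $T$ by an isotopy supported in $Y\cup\eta(\partial Y)$. The two splittings now coincide on the interior of $K\cup\bigcup K_Y$. In $Y-\mc C$ they equal $S_Y$ and $T_Y$.

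For the next stage, repeat the construction with each pair $(Y,K_Y)$ in place of $(M,K)$, and with the other surface as leader. Choose the collars $\eta(\fr K_Y)$ to miss $C_Y$. The new isotopies are then supported in the sets $Y-C_Y$, so they apply to $S$ and $T$ themselves. Continue in this way.

After stage $n$, the splittings coincide on $E_n$. All later isotopies fix $E_n$, and they also fix the current image of $E_n$ under the isotopies of the leader of stage $n$. Each surface leads infinitely often. Hence each of the two concatenated isotopies, and also its inverse, is eventually stationary on every compact set. They therefore converge to proper ambient isotopies of $M$, which carry $S$ and $T$ to the same splitting.
\end{proof}

\end{document}
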